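\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\be}{\mathbf e}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[1]{\langle #1\rangle}

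\title{A Callias-type index theorem for potentials of non-constant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kottke's index theorem for Dirac operators with degenerate potentials on
asymptotically conic manifolds is extended to potentials whose rank at infinity
varies and whose degenerate part is locally diagonalizable. In dimension three
the small eigenvalues may be arbitrary real analytic functions, so the rank may
drop along a curve with any singularities and multiplicities. The Fredholm
weights and the index are then computed from an operator on a graph. In any odd
dimension, eigenvalues of one sign may vanish to any finite order. An example
shows that a general smooth potential may have no Fredholm weight at all.
\end{abstract}
\maketitle

\section*{Introduction}
{\renewcommand{\theequation}{I.\arabic{equation}}

The index theorem of Callias \cite{Cal} concerns a Dirac operator $D$ on an odd
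dimensional Euclidean space, coupled to a skew-adjoint potential $\Phi$ which
is invertible near infinity. It was carried over to complete manifolds in
\cite{Ang,Bun}. Invertibility fails for the deformation operator of a magnetic
monopole, and this led Kottke \cite{Kot} to allow $\Phi$ a nullspace of
\emph{constant rank} at infinity, subject to decay conditions which decouple the
nullspace from its complement. He proved that $D+\Phi$ is Fredholm on weighted
spaces outside a discrete set of weights, and that its index is the Callias
index plus a defect, whose jumps he computed. The theorem is applied to
monopoles in \cite{KotDim} and, with a Coulomb term on the nullspace, in
\cite{Men}. A related Fredholm theory on asymptotically locally conical
manifolds appears in \cite{FHN}.

Constancy of the rank is restrictive: it excludes even a scalar potential which
changes sign at infinity. Once an eigenvalue is allowed to vanish somewhere,
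however, its zero set may have crossings, cusps and tangencies of any order.
The purpose of this paper is to prove an index theorem which admits all of
these.

Let $X$ be a compact manifold of odd dimension $n$ with boundary $Y$ and
boundary defining function $x$. Its interior is given an asymptotically conic
metric, equal to $dx^2/x^4+h/x^2$ near $Y$, where $h$ is a smooth family of
metrics on $Y$. We consider $P=D+\Phi$ on a Clifford module $V$, with
$\Phi|_Y=i\phi$, as an operator
\begin{equation}\label{E:ext}
 P:\cH^\alpha\to x^{\alpha+1/2}L^2,\qquad
 \cH^\alpha=\{u\in x^{\alpha-1/2}L^2: Pu\in x^{\alpha+1/2}L^2\}.
\end{equation}
In the setting of \cite{Kot}, $\cH^\alpha$ is the hybrid Sobolev space
$\cH^{\alpha-1/2,\alpha+1/2,0,1}$ used there. We suppose that near each
$p\in Y$, $\phi$ is the direct sum of an invertible part and of scalar
functions $\lambda_i$ vanishing at $p$, and that one of the following holds
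throughout $Y$.
\begin{enumerate}[(i)]
\item Each $\lambda_i$ either is identically zero, or has one sign and vanishes
to finite order.
\item $n=3$, $V=\bS\otimes E$ is a twisted spinor bundle, and the $\lambda_i$
are real analytic in some smooth coordinate chart about $p$.
\end{enumerate}
Case (i) contains every potential of constant rank. In dimension three, the
splitting is automatic if the nullspace of $\phi$ in $E$ is everywhere at most
one dimensional. Such a potential satisfies (ii) if it is analytic. By
Tougeron's finite determinacy theorem \cite[\S6]{AGV} it also satisfies (ii) if
it is merely smooth and its small eigenvalue has finite Milnor number at each
zero, a condition which fails only in infinite codimension.

\begin{thm*}
Let $P=D+\Phi$ satisfy {\rm(i)} or {\rm(ii)}; the precise assumptions are
{\rm(C1)--(C3)} of \S\ref{S:fred}. There is an operator $B_\infty$, determined
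by the data at $Y$, such that $\Sigma=\re\spec(B_\infty)$ is discrete in $\R$
and the following hold.
\begin{enumerate}[\rm(a)]
\item The extension \eqref{E:ext} is Fredholm if and only if
$\alpha\notin\Sigma$.
\item For such $\alpha$,
\[
 \ind(P,\alpha)=\frac12\int_Y(\omega_+-\omega_-)+\xi(B_\infty-\alpha).
\]
Here $\omega_\pm$ are the Atiyah--Singer integrands of the positive and negative
eigenbundles $V_\pm$ of $\phi$, and $\xi$ is the spectral asymmetry defined in
\S\ref{S:xi}.
\item For such $\alpha$, the nullspace of \eqref{E:ext} lies in
$\cH^{\alpha'}$ for every $\alpha'<\inf\{s\in\Sigma:s>\alpha\}$.
\item Some condition on $\phi$ is necessary. There is a real
$\lambda\in C^\infty(S^2)$ such that the Dirac operator on $\R^3$, with
potential $i\lambda(z/|z|)$ for $|z|\ge1$, is not Fredholm for any $\alpha$.
\end{enumerate}
\end{thm*}

When $\phi$ has a nullspace $V_0$ of constant rank, this removes the decay
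conditions (C4) and (C5) of \cite{Kot}, allows an arbitrary term of order $x$ in
the potential, and evaluates the defect. With $\pa^+_\pm$ and $\pa^+_0$ the
graded Dirac operators of $V_\pm$ and $V_0$ over $Y$,
\begin{equation}\label{E:defect}
 \ind(P,\alpha)=\ind(\pa^+_+)+\defect(P,\alpha),\qquad
 \defect(P,\alpha)=\tfrac12\ind(\pa_0^+)+\xi(B_\infty-\alpha).
\end{equation}

The new features are already present for a nonzero analytic scalar potential
$\lambda$ on the sphere at infinity of $\R^3$. With $r=1/x=e^t$, the operator is
equivalent to $\pa_t+A+r\gamma\lambda$, where $A$ is the Dirac operator of $S^2$
and $\gamma$ is its grading. As $r\to\infty$, the bounded part of the spectrum
of $A+r\gamma\lambda$ concentrates on the graph $\Gamma$ across which $\lambda$
changes sign. The limit $B_\infty$ is $-i$ times the arclength derivative on
$\Gamma$, with an orthogonal matrix at each vertex relating incoming to outgoing
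edges. The index is
\[
 \ind(P,\alpha)=\sum_j\big(b_j-\tfrac12\big)-\frac{\alpha|\Gamma|}{2\pi},
\]
where $|\Gamma|$ is the length, and $e^{2\pi ib_j}$, $0<b_j<1$, are the
eigenvalues of a finite unitary matrix $\mathcal U(\alpha)$. The main work is to
show that the vertex matrices exist. Tangent branches interact by tunnelling on
several scales, and the outcome can depend discontinuously on the Taylor
coefficients of $\lambda$.

The modes on a smooth interface are those of Jackiw and Rebbi \cite{JR}.
Rigorous results for smooth interfaces include \cite{MOP,BBD} and, for eta
invariants, \cite{FFM}. Networks of such modes were introduced by Chalker and
Coddington \cite{CC}, and junctions are discussed in \cite{Dro}. The
cancellation between bulk and interface in \S\ref{S:index} is the anomaly inflow
of Callan and Harvey \cite{CH}. Our treatment of tunnelling uses two ideas from
the theory of Witten Laplacians, namely reduction to a finite matrix and
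stability under multiplicative perturbations; see \cite{Mic,LNV}.

We do not treat analytic potentials whose degenerate part fails to be locally
diagonalizable, or eigenvalues which change sign when $n\ge5$. Nor do we obtain
the complete asymptotic expansions of null sections which \cite{Kot} gives under
its stronger hypotheses.

Background is collected in \S\ref{S:bkg}. In \S\ref{S:fred} we define
$B_\infty$ and prove the Fredholm property. In \S\ref{S:index} we compute the
index, obtaining (a)--(c) as Theorem~\ref{T:index} and (d) as
Theorem~\ref{T:counter}. The analysis at a vertex occupies
Appendix~\ref{S:vertex}.
}

\section{Technical background}\label{S:bkg}

\subsection{Reduction to a cylinder}
Let $D$ be the self-adjoint Dirac operator of a Hermitian Clifford module $V$
whose connection is smooth up to $Y$. Put $r=1/x=e^t$ and
$\gamma=-i\cl(\pa_r)$, and identify $V$ near $Y$ with the pullback of $V|_Y$ so
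that $\gamma$ is constant. For an operator $P$ we write
\[
 \wt P=-\cl(\pa_r)\,r^{(n+1)/2}P\,r^{-(n-1)/2}.
\]
Then $\wt D=\pa_t+A+e^{-t}R_1$. Here $R_1$ is of first order on the cylinder,
with coefficients bounded together with their derivatives, and
$A=-i\sum\kappa(e_i)\nabla_{e_i}$ is a self-adjoint Dirac operator on $Y$, with
$\kappa(e)^2=|e|^2$ and $A\gamma=-\gamma A$. The extension \eqref{E:ext} is
equivalent to an operator on $L^2$ of a manifold with a cylindrical end, equal
to $\wt P-\alpha$ on the end, with its maximal domain. The principal symbol is
bounded, so compactly supported smooth sections form a core.

\subsection{Spectral asymmetry}\label{S:xi}
A bounded perturbation of a self-adjoint operator with compact resolvent has
discrete spectrum lying in a horizontal strip. Call it \emph{hyperbolic} if it
has no eigenvalue on $i\R$. The spectral flow between two hyperbolic
perturbations is the net number of eigenvalues, with algebraic multiplicity,
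which cross $i\R$ from left to right along any path joining them. We write $\xi$
for a real function on the hyperbolic perturbations whose increments are the
spectral flow. It is fixed by a single value, and we take it to be additive over
direct sums.

For a Dirac operator $A$ on $Y$ we normalize by
$\xi(A+\mu)=\frac12\dim\ker A$ for small $\mu>0$. This is equivalent to
requiring $\xi(-\gamma B\gamma)=-\xi(B)$ for all hyperbolic $B$, so the
normalization does not depend on the connection.

\begin{lem}\label{L:b}
Suppose that $P-D$ has order zero and $\wt P=\wt D+Q+o(1)$, where $Q$ is a smooth
endomorphism of $V|_Y$. If $A+Q-\alpha$ is hyperbolic, then \eqref{E:ext} is
Fredholm, with index $\xi(A+Q-\alpha)$.
\end{lem}
\begin{proof}
The $o(1)$ term is relatively compact. By the Fredholm and relative index
theorems of \cite{LM,Mel}, the extension is Fredholm when $A+Q-\alpha$ is
hyperbolic, and as $\alpha$ increases through $\alpha_0$ its index drops by the
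total multiplicity of the eigenvalues of $A+Q$ with real part $\alpha_0$. With
homotopy invariance, this shows that $\ind(P,\alpha)-\xi(A+Q-\alpha)$ is
independent of $Q$ and $\alpha$. For $P=D$ both terms are odd in $\alpha$, so
the difference is zero.
\end{proof}

\subsection{Operators on graphs}\label{S:graph}
Let $\Gamma$ be a finite collection of oriented intervals $e$, with lengths $|e|$
and unit tangent $\mathbf t$, carrying Hermitian bundles $W_e$ with unitary
connections. Let $S$ be a unitary map from the sum of the terminal fibers to the
sum of the initial fibers. Then $A_\Gamma=-i\nabla_{\mathbf t}$, on $H^1$
sections satisfying $v_{\rm initial}=Sv_{\rm terminal}$, is self-adjoint with
compact resolvent. Put
\[
 \mathcal U(\alpha)=S\circ\bigoplus_e e^{i\alpha|e|}\mathrm{Hol}_e,\qquad
 |\Gamma|=\sum_e|e|\operatorname{rank}W_e,
\]
where $\mathrm{Hol}_e$ is parallel transport. Then
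$\ker(A_\Gamma-\alpha)\cong\ker(\mathcal U(\alpha)-1)$. When this is zero, let
$e^{2\pi ib_j}$, $0<b_j<1$, be the eigenvalues of $\mathcal U(\alpha)$, and set
\begin{equation}\label{E:xigraph}
 \xi(A_\Gamma-\alpha)=\sum_j\big(b_j-\tfrac12\big)-\frac{\alpha|\Gamma|}{2\pi}.
\end{equation}
The eigenvalues rotate in the positive sense as $\alpha$ increases, and
$\det\mathcal U(\alpha)=e^{i\alpha|\Gamma|}\det\mathcal U(0)$. So the right side
is locally constant and drops by the multiplicity at each eigenvalue of
$A_\Gamma$. It therefore normalizes $\xi$ for bounded perturbations of
$A_\Gamma$.

\section{Fredholm extensions}\label{S:fred}

Let $P=D+\Phi$, where $\Phi$ is an endomorphism which is smooth in the interior
of $X$. Our assumptions are as follows.
\begin{enumerate}[(C1)]
\item Near $Y$, $\Phi=i\phi+x\cl(\pa_r)\Psi+o(x)$. Here $\phi$ and $\Psi$ are
smooth endomorphisms of $V|_Y$, and $\phi$ is Hermitian and commutes with
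Clifford multiplication. If $\phi$ has constant rank, a further term
$\Pi_1o(1)\Pi_1$ is allowed, where $\Pi_1$ projects onto the range of $\phi$.
\item Near each $p\in Y$ there is a smooth, orthogonal, $\phi$-invariant
splitting into Clifford submodules $V=V'\oplus\bigoplus_iV^i$, such that $\phi$
is invertible on $V'$ and acts on $V^i$ as a function $\lambda_i$ with
$\lambda_i(p)=0$.
\item Either (i) of the introduction holds at every $p$, or (ii) holds at every
$p$.
\end{enumerate}
The polyhomogeneous connections and Dirac-type operators of \cite{Kot} change
$D$ by a term which can be absorbed in (C1), so all operators considered there
are included. We have
\begin{equation}\label{E:reduced}
 \wt P=\pa_t+B(r)+e^{-t}R_1+R_0+rR_2,\qquad B(r)=A+r\gamma\phi+\Psi,
\end{equation}
where the endomorphisms $R_0$ and $R_2=\Pi_1R_2\Pi_1$ tend to zero, and $R_2$
occurs only for constant rank.

We will also allow $r=r(t)\ge1$ to be any Lipschitz function with
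$|\pa_t\log r|\le1$; call such a function a \emph{profile}. The anticommutator
of $A$ and $\gamma\phi$ has order zero, so for compactly supported $u$
\begin{equation}\label{E:basic}
 \norm{(\pa_t+A+r\gamma\phi)u}^2=\norm{\pa_tu}^2+\norm{Au}^2+\norm{r\phi u}^2
 +O(\norm{r^{1/2}u}^2).
\end{equation}
For constant rank, treating $\Pi_1u$ and $(1-\Pi_1)u$ separately gives
\begin{equation}\label{E:hybrid}
 \norm{\nabla u}+\norm{r\Pi_1u}\lesssim\norm{(\pa_t+B(r))u}+\norm u.
\end{equation}
This identifies $\cH^\alpha$ with the hybrid space of \cite{Kot}.

\subsection{The limit operator}
The $V^i$ with $\lambda_i\equiv0$ add up to a smooth subbundle $V_0$. Let $A_0$
be the compression of $A$ to $V_0$, and let $Z$ be the closed null set on which
$\ker\phi\ne V_0$. Off $Z$ we have $V=V_+\oplus V_0\oplus V_-$. The forms
$\omega_\pm$ are the index densities of the compressions of $A$ to $V_\pm$,
graded by $\gamma$; they are bounded, by (C2). In case (i), $V_\pm$ extend
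smoothly across $Z$, and we set $\Gamma=\emptyset$.

In case (ii), orient $Y$ so that $\gamma=-i\kappa(e_1)\kappa(e_2)$. Then
$V_\pm=\bS\otimes E_\pm$, and $\omega_\pm=c_1(E_\pm)$ for the projected
connections. The set $Z$ is a finite graph. Choose enough vertices that the open
edges are smooth arcs, and that every nonzero eigenvalue germ which vanishes at
a point of an open edge has there the form
\begin{equation}\label{E:edge}
 \lambda=a\,y^k(1+O(y)),\qquad a\ne0.
\end{equation}
Here $y$ is signed distance from the edge and $a$ is a function on the edge. A
\emph{wall} $e$ is an edge together with such an eigenvalue for which $k$ is
odd. Let $V_e$ be the corresponding eigenbundle. Choose $y$ so that $a>0$,
orient $e$ so that $\{y>0\}$ lies on its right, and let
$W_e=\ker(\kappa(\mathbf t)-1)\subset V_e|_e$, with the projected connection.
Let $\Gamma$ be the collection of walls.

To a vertex $p$ and a nonzero eigenvalue germ $\lambda$ vanishing there,
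Proposition~\ref{P:vertex} assigns a real orthogonal matrix $S_{p,\lambda}$ from
the incoming to the outgoing walls of $\lambda$. Tensor it with the identity of
the corresponding eigenspace in $E$, and sum over $p$ and $\lambda$. This gives
$S$, and hence $A_\Gamma$, as in \S\ref{S:graph}.

Let $\mathcal K=L^2(Y;V_0)\oplus\bigoplus_eL^2(e;W_e)$. A \emph{test element} is
a smooth $v\in\mathcal K$ whose wall components are supported in the open edges.
Extend each $v_e$ to a section of $V_e$ supported near $e$, and put
\[
 J_rv=v_0+\sum_e\psi_{e,r}v_e,\qquad
 \psi_{e,r}\propto\exp\Big(-\frac{ra\,y^{k+1}}{k+1}\Big),\quad
 \int\psi_{e,r}^2\,dy=1.
\]
For a continuous endomorphism $Q$ we have
$\pair{QJ_rv,J_rv'}\to\pair{Q_\infty v,v'}$. The bounded operator $Q_\infty$
acts on $V_0$ by compression. Between walls $e,e'$ over the same edge and with
the same $k$, it is the compression of $Q$ multiplied by
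$(2\sqrt{aa'}/(a+a'))^{1/(k+1)}$. Its other entries vanish, and $1_\infty=1$.
Near an edge, the part $A^{\rm od}$ of $A$ which maps between distinct $V_e$ is
a bounded endomorphism. We define
\[
 B_\infty=(A_0\oplus A_\Gamma)+(A^{\rm od}+\Psi)_\infty.
\]

Convergence is understood as in \cite{KS}. Given $r_j\to\infty$, a bounded
sequence $u_j\in L^2(Y;V)$ converges \emph{weakly} to $v\in\mathcal K$ if
$\pair{u_j,J_{r_j}v'}\to\pair{v,v'}$ for all test elements $v'$. It converges
\emph{strongly} if also $\norm{u_j}\to\norm v$. Every bounded sequence has a
weakly convergent subsequence, and then $\norm v\le\liminf\norm{u_j}$. Strong
convergence implies $\norm{u_j-J_{r_j}v'}\to\norm{v-v'}$. Hence it preserves
inner products, and
\begin{equation}\label{E:Q}
 u_j\to v\text{ strongly}\quad\Longrightarrow\quad
 Qu_j\to Q_\infty v\text{ weakly}.
\end{equation}
The same definitions apply on $\R\times Y$, with profiles $r_j(t)$.

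\subsection{Eigenvalues of one sign}
The following estimate, based on a choice of scales as in \cite{Fef}, explains
why $Z$ does not contribute to $B_\infty$ in case (i).

\begin{lem}\label{L:onesign}
Let $B=A+r\gamma\lambda$, where $\lambda$ has one sign and vanishes to finite
order at $p$. Uniformly for $u$ supported near $p$, as $r\to\infty$,
\[
 \int r|\lambda||u|^2\le\norm{Bu}\norm u,\qquad\norm u=o(1)\norm{Bu}.
\]
\end{lem}
\begin{proof}
The first inequality holds because $\gamma A$ is skew-adjoint. Let $k$ be the
order of $\lambda$ at $p$, and define $\varrho(y)\lesssim r^{-1/(k+1)}$ by
\[
 \varrho(y)^{-1}=\max_{|\beta|\le k}|r\pa^\beta\lambda(y)|^{1/(|\beta|+1)}.
\]
Since $r\varrho^{k+2}\to0$, the functions
$z\mapsto r\varrho\lambda(y+\varrho z)$ approach a compact set of nonzero
polynomials in $C^{k+1}_{\rm loc}$. In particular, $\varrho$ is comparable to
$\varrho(y)$ on $2O$, where $O$ is the ball about $y$ of radius $\varrho(y)$. We
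can therefore cover by such balls so that their doubles have bounded overlap.
For each $\mu>0$ there is $C_\mu$ such that, for large $r$,
\[
 \norm u_O^2\le\mu\norm u^2_{2O}+C_\mu\Big(\varrho^2\norm{Bu}^2_{2O}
 +\varrho\int_{2O}r|\lambda||u|^2\Big).
\]
Otherwise rescaling and Rellich's theorem would give a nonzero $L^2$ function
whose product with a nonzero polynomial vanishes. Summing over the balls with
$\mu$ small gives $\norm u^2\le o(1)(\norm{Bu}^2+\norm{Bu}\norm u)$.
\end{proof}

\subsection{The general case}

\begin{prop}\label{P:compact}
Let $r_j$ be profiles tending to $\infty$. Let $u_j\in C_c^\infty(\R\times Y;V)$
be supported in a fixed compact set, with $u_j$ and $f_j=(\pa_t+B(r_j))u_j$
bounded in $L^2$. Along a subsequence, $u_j\to v$ strongly and $f_j\to f$
weakly, and $(\pa_t+B_\infty)v=f$ when tested against
$C_c^\infty(\R;\operatorname{Dom}B_\infty)$.
\end{prop}
\begin{proof}
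The hypothesis survives multiplication by cutoffs on $Y$ and by the local
projections of (C2), since their commutators with $B(r)$ are bounded
independently of $r$. By \eqref{E:Q}, the conclusion survives adding an
endomorphism $Q$ to $B(r)$ and $Q_\infty$ to $B_\infty$. We may therefore work
near one point, on a single summand preserved by $A$, with $\Psi=0$.

On $V'$, \eqref{E:basic} gives $\norm{u_j}\to0$. If $\lambda_i$ has one sign and
finite order, then
\begin{equation}\label{E:square}
 \norm{f_j}^2=\norm{\pa_tu_j}^2+\norm{Bu_j}^2
 -\pair{\dot r_j\gamma\lambda_iu_j,u_j},
\end{equation}
so Lemma~\ref{L:onesign} shows that $Bu_j$ is bounded and $\norm{u_j}\to0$. In
both cases the summand is asymptotically orthogonal to each $J_{r_j}v'$, so
$f=0$. If $\lambda_i\equiv0$, the claim follows from ellipticity and Rellich's
theorem. What remains is case (ii), where we may take $V^i=\bS$. This is
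Proposition~\ref{P:vertex}.
\end{proof}

\begin{cor}\label{C:spec}
If $B_\infty$ is hyperbolic, so is $B(r)$ for large $r$. If $B_\infty+Q_\infty$
is also hyperbolic, then for large $r$
\[
 \xi(B(r)+Q)-\xi(B(r))=\xi(B_\infty+Q_\infty)-\xi(B_\infty).
\]
\end{cor}
\begin{proof}
Apply the proposition to $\chi(t)u_j(y)$, with constant profiles. By
contradiction, $(B(r)-z)^{-1}$ is bounded for large $r$, locally uniformly in
$z\notin\spec B_\infty$. Moreover, if $f_j\to f$ weakly, then
$(B(r_j)-z)^{-1}f_j\to(B_\infty-z)^{-1}f$ strongly. The Riesz projections
$\Pi_r,\Pi_\infty$ for a contour avoiding $\spec B_\infty$ inherit this property.
Hence $\operatorname{rank}\Pi_r\ge\operatorname{rank}\Pi_\infty$ for large $r$.
Equality holds, since orthonormal vectors in the range of $\Pi_r$ subconverge
strongly to orthonormal vectors in the range of $\Pi_\infty$. The spectral flow
along a segment is computed from finitely many such ranks.
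\end{proof}

Both results hold uniformly when $\phi$ varies along a segment on which the
$V^i$ and $\lambda_i$ are fixed and $\phi|_{V'}$ stays invertible, because
$\phi|_{V'}$ enters only through \eqref{E:basic}.

For $t_1\le\infty$, let $P_{t_1}$ be obtained by taking $r=\min(e^t,e^{t_1})$ in
\eqref{E:reduced}. Thus $P_\infty=P$.

\begin{thm}\label{T:fred}
If $\alpha\notin\Sigma$, there are $c>0$ and $t_0$ such that
\begin{equation}\label{E:atinfty}
 \norm{(\wt P_{t_1}-\alpha)u}\ge c\norm u,\qquad
 \norm{(\wt P_{t_1}-\alpha)^*u}\ge c\norm u
\end{equation}
for all $u\in C_c^\infty(\{t>t_0\})$ and $t_1\in[t_0,\infty]$. In particular,
\eqref{E:ext} is Fredholm.
\end{thm}
\begin{proof}
The resolvent of $B_\infty$ is bounded on $\alpha+i\R$. By Fourier transform,
$\norm{(\pa_t+B_\infty-\alpha)v}\ge4c\norm v$ for some $c>0$. Fix $\Lambda$.
Proposition~\ref{P:compact} implies, by contradiction, that
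\[
 \norm{(\pa_t+B(r)-\alpha)u}\ge3c\norm u
\]
for all sufficiently large profiles and all $u$ supported in a $t$-interval of
length $\Lambda$. Take a partition $\sum\chi_i(t)^2=1$ subordinate to such
intervals, with $\sum\dot\chi_i^2=O(\Lambda^{-2})$. For large $\Lambda$ this
removes the restriction on the length, with $2c$ in place of $3c$.

Since $r\le e^t$, applying \eqref{E:basic} to $e^{-t}u$ gives
\[
 \norm{e^{-t}R_1u}\lesssim e^{-t_0/2}\big(\norm{(\pa_t+B(r))u}+\norm u\big).
\]
The terms $R_0$ and $rR_2$ also have small relative bound for large $t_0$, the
latter by \eqref{E:hybrid}. This proves the first estimate. The second follows
in the same way, on reversing $t$ in the proposition and replacing $\Psi$ by
$\Psi^*$. Together with interior ellipticity, they give the Fredholm property.
\end{proof}

\section{The index theorem}\label{S:index}

We first freeze the potential at a large radius, which expresses the index in
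terms of $B(r)$. We then compute the limit of $\xi(B(r))$. The reality of the
vertex matrices is used to show that the vertices make no further contribution.

\subsection{Reduction to the boundary}

\begin{prop}\label{P:freeze}
For $\alpha\notin\Sigma$ and large $r$, $\ind(P,\alpha)=\xi(B(r)-\alpha)$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:b}, it suffices to show that $P$ and $P_{t_1}$ have the same
index for large $t_1$. Let $L_{t_1}$ be the operator on unweighted $L^2$
corresponding to $P_{t_1}$. Let $N(L,\mu)$ be the dimension of the spectral
subspace of $L^*L$ for $[0,\mu)$. Choose $\chi_1^2+\chi_2^2=1$, with $\chi_1$
supported in $t<t_1$, $\chi_2$ supported in $t>t_0$, and gradients $O(1/t_1)$.
Let $\{L,L'\}=\{L_{t_1},L_\infty\}$. Then
\[
 \norm{L\chi_1u}^2+\norm{L\chi_2u}^2=\norm{Lu}^2+o(1)\norm u^2.
\]
If $\mu<c^2/2$ and $\norm{Lu}^2<\mu\norm u^2$, then \eqref{E:atinfty} gives
$\norm{L'\chi_1u}^2<(\mu+o(1))\norm{\chi_1u}^2$. Thus
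$N(L,\mu)\le N(L',\mu+o(1))$, and likewise for the adjoints. Fix a small
$\mu>0$. For large $t_1$ we get $N(L_{t_1},\mu)=\dim\ker L_\infty$ and
$N(L_{t_1}^*,\mu)=\dim\ker L_\infty^*$. The difference of the left sides is
$\ind L_{t_1}$.
\end{proof}

\subsection{The limit of the spectral asymmetry}

\begin{prop}\label{P:eta}
If $B_\infty$ is hyperbolic, then for large $r$
\[
 \cD:=\xi(B(r))-\xi(B_\infty)-\frac12\int_Y(\omega_+-\omega_-)=0.
\]
This holds whether or not the data on $Y$ extend over $X$.
\end{prop}
\begin{proof}
By Corollary~\ref{C:spec}, $\cD$ is independent of large $r$ and of $\Psi$. It
is additive over direct sums.

Next, $\cD$ is independent of the connection. Replacing $\nabla$ by
$\nabla-i\mathcal A$ adds $Q=-\kappa(\mathcal A)$ to $B(r)$ and $Q_\infty$ to
$B_\infty$. By Corollary~\ref{C:spec}, only the integral and the normalization
\eqref{E:xigraph} can affect $\cD$. In case (i) neither changes. In case (ii),
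the change in $\arg\det\mathcal U$ raises the normalization by
\[
 \frac1{2\pi}\sum_e\int_e\tr_{W_e}\mathcal A.
\]
On the other hand, $c_1(E_\pm)$ changes by
$\frac1{2\pi}d\tr_{E_\pm}\mathcal A$. The positive side of each wall is on its
right. So by Stokes' theorem, $\frac12\int(\omega_+-\omega_-)$ changes by the
negative of the same quantity.

In case (i) we may now assume that $A$ and $\Psi$ preserve $V_0$ and $V_\pm$,
and that $\Psi=0$ on $V_\pm$. The contribution of $V_0$ to $\cD$ is zero. On
$V_\pm$, the operator $A+\gamma(r\phi\pm\mu)$ is invertible when $r,\mu\ge0$ are
not both zero. Indeed $\gamma A$ is skew-adjoint, and $r\phi\pm\mu$ is definite
almost everywhere. Taking $r=0$ and $\mu$ small shows that its asymmetry is
$\pm\frac12\ind\pa^+_\pm$. Hence $\cD=0$ by the Atiyah--Singer theorem. In
particular $\cD=0$ whenever $\phi$ is invertible.

In case (ii), split off $V_0$ in the same way and write $\cD=\cD(E,\phi)$. By
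\eqref{E:L}, $\bS$ has a real structure for which the untwisted operators $A$
and $\gamma$ are imaginary. The vertex matrices are real. So conjugation
carries $B(r)$ and $B_\infty$ for $(E,\phi,\Psi)$ to the negatives of those for
$(\bar E,\bar\phi,-\bar\Psi)$. It also reverses $\omega_\pm$, and replaces
$\mathcal U(\alpha)$ by $\overline{\mathcal U(-\alpha)}$. Therefore
\begin{equation}\label{E:odd}
 \cD(\bar E,\bar\phi)=-\cD(E,\phi).
\end{equation}

We now show that these two numbers are also equal. Near a vertex, choose a
unitary isomorphism $\iota:E\to\bar E$ which respects the splitting (C2) and the
positive and negative parts of $V'$. Extend it along each edge so as to respect
the coarser splitting there, consisting of the eigenbundles of the eigenvalues
vanishing on that edge and the positive and negative parts of their complement.
This is possible because unitary groups are connected. We obtain $\iota$ on a
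neighborhood $O$ of $Z$ with smooth boundary, taking $E_\pm$ to $\bar E_\pm$ off
$Z$.

The obstruction to extending
$\iota\oplus1:E_\pm\oplus\C\to\bar E_\pm\oplus\C$ over $Y\setminus O$ is a
relative degree on each component. Choose line bundles $F_\pm$, trivialized over
$O$, which cancel these degrees. Then $\iota\oplus1\oplus1$ extends to a unitary
isomorphism
\[
 E\oplus\C\oplus\C\cong\bar E\oplus F_+\oplus F_-.
\]
It identifies the positive spaces, and the negative spaces, of
$\phi\oplus1\oplus(-1)$ and $\bar\phi\oplus1\oplus(-1)$, and these two potentials
agree on the local summands $V^i$. The uniformity noted after
Corollary~\ref{C:spec} shows that $\cD$ is constant on the segment joining them.
Invertible summands contribute nothing, so $\cD(E,\phi)=\cD(\bar E,\bar\phi)$.
With \eqref{E:odd}, this gives $\cD=0$.
\end{proof}

\begin{thm}\label{T:index}
Under {\rm(C1)--(C3)}, parts {\rm(a)--(c)} of the main theorem hold. If $\phi$
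has constant rank, then \eqref{E:defect} holds.
\end{thm}
\begin{proof}
Theorem~\ref{T:fred} and Propositions~\ref{P:freeze} and~\ref{P:eta} give the
Fredholm property and (b) for $\alpha\notin\Sigma$. By (b), the index has a
nonzero jump at each point of $\Sigma$. Since $\alpha$ enters as a bounded
perturbation, the operator cannot be Fredholm there. As $\alpha$ increases, the
nullspace can only shrink and the nullspace of the adjoint can only grow. The
index is constant between points of $\Sigma$, so neither changes, which proves
(c). Finally, \eqref{E:defect} follows from (b) and the cobordism invariance of
the index, which gives $\ind\pa^+_++\ind\pa_0^++\ind\pa^+_-=0$.
\end{proof}

\begin{rmk}
For constant rank and $\Psi=0$, \eqref{E:defect} gives
$\defect(P,\alpha)+\defect(P,-\alpha)=\ind\pa_0^+$. The antisymmetry of the
defect stated in \cite{Kot} thus requires $\ind\pa_0^+=0$. This holds, for
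instance, if $V_0$ extends over $X$ as a Clifford module. It fails on $\R^3$ for
$E|_{S^2}=\mathcal O(1)\oplus\mathcal O(-1)$ and $\phi=1\oplus0$. There the
defect jumps by one at $\alpha=0$, which an odd integer valued function cannot
do.
\end{rmk}

\subsection{A potential with no Fredholm weights}

\begin{thm}\label{T:counter}
Part {\rm(d)} of the main theorem holds.
\end{thm}
\begin{proof}
Take disjoint open discs $O_i\subset S^2$ and smooth Jordan curves
$Z_i\subset O_i$ with lengths $|Z_i|\to\infty$. Let $\lambda^i\in C^\infty(S^2)$
be a defining function for $Z_i$, and let $\chi_i\in C_c^\infty(O_i)$ equal $1$
near $Z_i$. After multiplying the $\lambda^i$ by small positive constants,
$\lambda=\sum\chi_i\lambda^i$ is smooth.

The potential $\lambda^i$ satisfies (ii), and its set $\Sigma_i$ is a coset of
$(2\pi/|Z_i|)\mathbb Z$. Let $\alpha\in\Sigma_i$. By (a), one of the estimates
\eqref{E:atinfty} fails for this potential, with $t_1=\infty$, for every $c$ and
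$t_0$. So there are unit vectors $u_j$ with compact support in $t>j$ such that,
for one choice of sign,
\[
 (\pm\pa_t+A+e^t\gamma\lambda^i-\alpha)u_j\to0.
\]
By \eqref{E:basic}, $u_j\to0$ outside any neighborhood of $Z_i$. We may thus cut
them off to the set where $\lambda=\lambda^i$, and they show that the operator
with potential $\lambda$ is not Fredholm at $\alpha$. Its set of non-Fredholm
weights is closed and contains the dense set $\bigcup\Sigma_i$.
\end{proof}

\appendix
\section{Analysis at a vertex}\label{S:vertex}

Here $B=A+r\gamma\lambda$ acts on untwisted spinors over a small disc about a
point $p$ of a Riemannian surface. The function $\lambda$ is analytic in some
smooth chart and vanishes to order $k<\infty$ at $p$. Its walls are the
half-branches of its zero set across which it changes sign. They are alternately
incoming and outgoing.

\begin{prop}\label{P:vertex}
There is a real orthogonal matrix $S=S_{p,\lambda}$ such that
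Proposition~\ref{P:compact} holds for sections supported near $p$, with limit
operator $-i\nabla_{\mathbf t}$ on the walls and vertex condition
$v_{\rm out}=Sv_{\rm in}$. Near a point where \eqref{E:edge} holds, the same is
true with no vertex.
\end{prop}

Throughout, $\ell=\log r+O(1)$ is large. The letter $K$ denotes a quantity which
is $O(\ell^N)$ for some $N$. The letter $\eps$ denotes a \emph{negligible}
quantity, meaning one which is $O(\ell^{-N})$ for every $N$. Small positive
constants are denoted by $c$.

\subsection{Conformal charts}
In an oriented chart with metric $\Omega^2(d\tau^2+d\theta^2)$, use a spin frame
in which the unit coordinate vectors act by $G=\operatorname{diag}(-1,1)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Write
$\Omega^{1/2}u=U=(a,b)$ and $M=r\Omega\lambda$. Conformal covariance of $A$ gives
\begin{equation}\label{E:L}
 iG\Omega^{3/2}Bu=LU,\qquad L=\pa_\tau+T,\quad
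 T=\begin{pmatrix}0&-\pa_\theta+M\\ \pa_\theta+M&0\end{pmatrix}.
\end{equation}
The operator $L$ is real, and changes of chart act by real matrices. Norms of
$U$ are taken with respect to $d\tau\,d\theta$, and norms of $u$ with respect to
area. A subscript $\tau$ indicates integration in $\theta$ alone. We have
\begin{equation}\label{E:mass}
 \pair{r\gamma\lambda u,u}=\iint M\pair{\gamma U,U},\qquad
 |\pair{\gamma U,U}|\le2|ab|\ \text{ pointwise}.
\end{equation}

\subsection{Thin strips}
Consider a strip $|\theta|<w(\tau)$ on which
\begin{equation}\label{E:thin}
 w=\eps,\qquad|\dot w|\lesssim w,\qquad w(|M|+|\pa_\tau M|)\le K.
\end{equation}
Let $F=\int_0^\theta M\,d\theta'$. Suppose that
$-w=\theta_0<\dots<\theta_{m+1}=w$ are smooth functions with
$|\dot\theta_i|\lesssim w$, and that $F$ is alternately increasing and decreasing
on the $m+1$ intervals, up to an error $\Delta$. For an increasing interval this
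means $F(\theta')\le F(\theta)+\Delta$ whenever $\theta'\le\theta$. For
$1\le i\le m$, put $G_i=-1$ if $\theta_i$ is a minimum in this pattern, and
$G_i=1$ if it is a maximum. Let $\psi_i$ be the unit vector
\[
 \psi_i=N_i^{-1}e^{G_i(F-F(\theta_i))}\,1_{[\theta_{i-1},\theta_{i+1}]},
\]
placed in the component on which $G=G_i$. The $\psi_i$ are orthonormal in
$L^2(d\theta)$. We assume
\begin{equation}\label{E:wells}
 we^\Delta=\eps,\qquad w|\psi_i(\theta_{i\pm1})|^2=\eps.
\end{equation}
Define the \emph{amplitudes} $v_i=\pair{U,\psi_i}_\tau$. Define also
$\tilde v_i=N_ia(\theta_i)$ at minima and $\tilde v_i=N_ib(\theta_i)$ at maxima.
Finally let $\bT$ be the symmetric $m\times m$ matrix
\[
 (\bT v)_i=G_i(\mu_iv_{i+1}-\mu_{i-1}v_{i-1}),\qquad
 \mu_i=\frac{e^{-|F(\theta_{i+1})-F(\theta_i)|}}{N_iN_{i+1}},\quad
 \mu_0=\mu_m=0.
\]
When $m\ge2$ we require $F$ to be larger at each maximum than at the adjacent
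minima.

\begin{lem}\label{L:strip}
For smooth $U$ compactly supported in the strip,
\begin{equation}\label{E:tang}
 \norm{\pa_\tau U}+\norm{TU}\le2\norm{LU}+K\norm U,\qquad
 \iint|Mab|\le K\norm{TU}\norm U.
\end{equation}
For each $\tau$ we have $|\bT\tilde v|\le\norm{TU}_\tau$ and
\[
 \Big\|U-\sum v_i\psi_i\Big\|_\tau+|v-\tilde v|
 +|\dot v+\bT\tilde v-\pair{LU,\psi}_\tau|
 \le\eps\big(\norm U_\tau+\norm{TU}_\tau\big).
\]
\end{lem}
\begin{proof}
The identity
$\pa_\theta(a\bar b)=(a_\theta+Ma)\bar b-a\,\overline{(-b_\theta+Mb)}$ gives
$\sup_\theta|ab|\le\norm{TU}_\tau\norm U_\tau$. Now \eqref{E:tang} follows from
\eqref{E:thin} and
\[
 \norm{LU}^2=\norm{\pa_\tau U}^2+\norm{TU}^2-2\re\iint(\pa_\tau M)a\bar b.
\]
On each interval, solve for $a$ from $a_\theta+Ma$, starting at the end where
$F$ is low. Solve for $b$ from $-b_\theta+Mb$, starting at the other end. The
integral kernels are bounded by $e^\Delta$, and $U(\pm w)=0$. Hence
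$\norm{U-\sum\tilde v_i\psi_i}_\tau\lesssim we^\Delta\norm{TU}_\tau$, which
bounds the first two terms. Integration by parts gives the exact identity
$\pair{TU,\psi_i}_\tau=(\bT\tilde v)_i$.

It remains to compare $\dot v_i$ with $\pair{\pa_\tau U,\psi_i}_\tau$. The moving
endpoints contribute negligibly, by \eqref{E:wells} and the bound
$w\sup|U|^2\le K(\norm U_\tau^2+\norm{TU}_\tau^2)$. Between the endpoints,
$\pa_\tau\psi_i$ is $\psi_i$ times a real function bounded by $K$. It is thus
orthogonal to $\psi_j$ for $j\ne i$. Differentiating $\norm{\psi_i}_\tau^2=1$
shows that its product with $\psi_i$ is negligible. So the bound on
$U-\sum v_j\psi_j$ controls $\pair{U,\pa_\tau\psi_i}_\tau$.
\end{proof}

To straighten a smooth curve $\zeta_0(\tau)$ in a conformal coordinate $\zeta$,
we use the chart
\begin{equation}\label{E:chart}
 \zeta=\zeta_0(\tau)+i\theta\zeta_0'(\tau)-\tfrac12\theta^2\zeta_0''(\tau).
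\end{equation}
It satisfies $\pa_\theta\zeta-i\pa_\tau\zeta=O(\theta^2)$, so \eqref{E:L} holds
with an error $O(\theta^2)\nabla U+O(\theta)U$. On a thin strip,
$w|\pa_\theta U|\le w|TU|+K|U|$. By \eqref{E:tang}, the error then has norm at
most $\eps(\norm{LU}+\norm U)$. We absorb it into the negligible terms below.

\subsection{The tree of branches}
Let $z=e^{\tau+i\theta}$ be an isothermal coordinate centered at $p$ and
isometric there, and put $s=e^\tau$. Then $\Omega\asymp s$, so
$\norm U\asymp\norm{s^{-1/2}u}$ and $\norm{LU}\asymp\norm{s^{1/2}Bu}$. For smooth
$u$ supported in the disc, set
\[
 \cN=\norm{Bu}+\norm U.
\]
Put $R=r^{1/(k+1)}s$ and $J=\lceil\sqrt\ell\rceil$. The region $\log R\le J$ is
the \emph{core}.

Let $(\hat s,\hat\theta)$ be polar coordinates in the analytic chart. The
transition from $(s,\theta)$ is a diffeomorphism up to $s=0$. Fix a direction in
which the leading Taylor polynomial of $\lambda$ vanishes, and rescale $\hat s$
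and $\hat\theta$ by constants so that $\hat s/s=\pa_\theta\hat\theta=1$ there.
Near this direction, the theorems of Weierstrass and Puiseux give
\[
 \lambda=(\text{unit})\cdot\hat s^k\prod_j(\hat\theta-\Theta_j(\hat s)).
\]
The $\Theta_j$ are at most $k$ convergent Puiseux series, listed with
multiplicity, and the list is invariant under conjugation. We call it a
\emph{top cluster}.

Further clusters are defined recursively. Let $\cC$ be a cluster of $d$ roots,
with real mean $\Theta$. If all its roots equal $\Theta$, then $\cC$ is a
\emph{leaf}, and we interpret $s^q$ below as $0$. Otherwise write
$\Theta_j-\Theta=c_j\hat s^q+o(\hat s^q)$, with the $c_j$ not all zero and hence
not all equal. For each real value taken by the $c_j$, the roots with that value
form a \emph{child} of $\cC$. The leaves are the real half-branches. Call a
cluster odd or even according to the parity of $d$, so that the walls are the
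odd leaves. Let $q'<q$ be the exponent of the parent of $\cC$, with $q'=0$ for a
top cluster.

The curve $\hat\theta=\Theta(\hat s)$ is a graph over $\tau$ whose derivatives
are $O(s^c)$. Straighten it by \eqref{E:chart}, and again call the coordinates
$(\tau,\theta)$, with $s=e^\tau$. Both $(\hat\theta-\Theta(\hat s))/\theta$ and
$\hat s/s$ are then $1+O(s^c+|\theta|)$. For $|\theta|\le cs^{q'}$ this gives
\begin{equation}\label{E:M}
\begin{gathered}
 M=m_0\,rs^\beta E\prod_{j\in\cC}(\theta-s^q\eta_j),\\
 E=1+O(s^c+|\theta|s^{-q'}),\qquad\eta_j=c_j+O(s^c+|\theta|).
\end{gathered}
\end{equation}
Here $m_0\ne0$ is real, $E$ and $\eta_j$ have bounded $\tau$-derivatives, and
$\beta=k+1+\sum_{j\notin\cC}\operatorname{ord}(\Theta_j-\Theta)$. With a large
constant $C_1$, define
\[
 w_0=(rs^\beta)^{-1/(d+1)},\quad w=\ell^2w_0+C_1s^q,\quad
 \sigma=(s^q/w_0)^{d+1},\quad\sigma'=(s^{q'}/w_0)^{d+1}.
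\]
Then $\sigma'$ is the function $\sigma$ of the parent, and $\sigma'=R^{k+1}$ for
a top cluster.

The \emph{range} of $\cC$ is an interval in $\tau$. It starts at
$\sigma'=\ell^{3k+3}$, or at the edge of the core if $\cC$ is a top cluster. It
ends at $\sigma=\ell^{3k+3}$, or at the edge of the disc if $\cC$ is a leaf. The
\emph{strip} of $\cC$ is $|\theta|<w$ over this range, prolonged by two units of
$\tau$ at each end. At the start of every range, $w_0$ and $\sigma$ are
negligible, and $w_0$ decreases with $s$. Unless $\cC$ is a leaf, $s\le r^{-c}$
throughout its range. It follows that $w=o(s^{q'})$, that $w\le Kw_0$, and that
\eqref{E:thin} holds on each strip.

Let $\delta$ be the minimum of $1$ and all the $|\hat\theta-\Theta_j|$. Call a
point \emph{far} if $|M|\delta\ge\ell^2$.

\begin{lem}\label{L:far}
Outside the core, a point which lies in none of the inner strips $|\theta|<w/4$
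is far, and so is the part $|\theta|\ge w/4$ of every strip. On the far set,
$\norm{MU}\lesssim\norm{LU}+\eps\norm U$. On the far set outside the core,
$\norm U\le\eps(\norm{LU}+\norm U)$.
\end{lem}
\begin{proof}
Descend the tree at fixed $\tau$. Away from the directions of the top clusters,
$|M|\delta\gtrsim R^{k+1}$. Suppose $|\theta|\le cs^{q'}$ in the chart of $\cC$.
If $\tau$ is beyond the range of $\cC$, either the point is within $cs^q$ of the
mean of a child, or $|M|\delta\gtrsim\sigma\gg\ell^2$. If $\tau$ is in the range
and $|\theta|\ge w/4$, then $|M|\delta\gtrsim(w/w_0)^{d+1}\ge\ell^4$. This proves
the first assertion.

Put $\nu=|M|\delta$. The factorization gives $|\nabla M|\lesssim|M|/\delta$ and
$|\nabla\nu|\lesssim|M|$. Let
\[
 g=\big(\min(1,e^{c(\nu-\ell^2)})-e^{-c\ell^2/2}\big)_+.
\]
On its support $|\nabla M|=o(M^2)$, so expanding the square gives
$\norm{MgU}\le2\norm{L(gU)}$. Also $|\nabla g|\lesssim c|M|(g+e^{-c\ell^2/2})$
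and $|M|\lesssim e^\ell$. For small $c$ we may absorb the commutator, obtaining
the second assertion. Finally $|M|\gtrsim R^{k+1}\delta^k$. So at far points
outside the core, $|M|\gtrsim R\ge e^{\sqrt\ell}$.
\end{proof}

Cut $U$ off to the strip of $\cC$ by a function $\chi$ which equals $1$ for
$|\theta|\le w/2$, over the range prolonged by one unit. Since $|M|w\gtrsim1$
for $|\theta|\ge w/2$, Lemmas~\ref{L:far} and~\ref{L:strip} give
$\norm{L(\chi U)}\lesssim\cN$ and $\norm{T(\chi U)}\le K\cN$. We apply the rest
of Lemma~\ref{L:strip} in two overlapping regimes.

\emph{The single regime} is $\sigma\le2\sqrt\ell$. If $d$ is odd, take $m=1$ and
$\theta_1=0$, and call the amplitude $v_\cC$. If $d$ is even, take $m=0$ and
$v_\cC=0$. Here $\Delta=O(\sigma)$. The quantity $we^\Delta$ is negligible
because $w\le r^{-c}$ whenever $\sigma\ge1$.

\emph{The split regime} is $\sigma\ge\sqrt\ell$. By \eqref{E:M},
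\begin{equation}\label{E:F0}
 F=\sigma F_0(\theta/s^q)+O(\eps),\qquad
 F_0'(\eta)=m_0\prod_{j\in\cC}(\eta-c_j).
\end{equation}
Take the $\theta_i/s^q$ to be the local extrema of $F_0$. They correspond to the
odd children of $\cC$, and $m\equiv d\pmod2$.

In both regimes $N_i^2\ge w/K$. The exponential defining $\psi_i$ is at most
$e^{-c\sqrt\ell}$ at $\theta_{i\pm1}$ and on $|\theta|\ge w/2$. So
\eqref{E:wells} holds, and $[L,\chi]U$ pairs negligibly with $\psi_i$. Over the
range prolonged by one unit, we therefore have
\begin{equation}\label{E:ode}
 \chi U=\sum v_i\psi_i,\qquad v=\tilde v,\qquad
 \dot v+\bT\tilde v=\pair{iG\Omega^{3/2}Bu,\chi\psi}_\tau,
\end{equation}
each up to an error of $L^2$ norm $\eps\cN$. Also
$\norm{\bT\tilde v}_{L^2}\le K\cN$. In the single regime $\bT=0$.

In the split regime, let $\Pi_\pm$ be the positive and negative spectral
projections of $\bT$. If $d$ is odd, $\ker\bT$ is spanned by the unit vector
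$\be$ for which $\sum\be_i\psi_i$ is the function $\psi$ of the single regime.
If $d$ is even, $\bT$ is invertible, and we put $\be=0$.

\begin{lem}\label{L:sign}
For every $N'$, the quantities $\Pi_\pm,\be$ are within $O(\ell^{-N'})$ of
functions $\hat\Pi_\pm(\sigma),\hat\be(\sigma)$ which are smooth and of bounded
variation for large $\sigma$. In particular they have limits
$\Pi_\pm^\infty,\be^\infty$ as $r\to\infty$, uniformly in the split regime.
\end{lem}
\begin{proof}
First, these quantities are uniformly Lipschitz functions of the $\log\mu_i$. A
variation of the $\log\mu_i$ can be written $\dot\bT=Q\bT+\bT Q$, with $Q$
diagonal and of comparable size. In an eigenbasis with eigenvalues $t_a$, the
nonzero entries of $\dot\Pi_+$ are then $Q_{ab}(t_a+t_b)/(t_a-t_b)$ with
$t_a>0\ge t_b$, and their transposes. These are bounded by $\norm Q$. The same
holds for $\Pi_-$, and hence for $\be$.

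By \eqref{E:F0} and Laplace's method, $s^q\mu_i$ is, up to a factor $1+\eps$, an
exponential $e^{-h_i\sigma}$ times a function with a complete asymptotic
expansion in fractional powers of $\sigma$ and positive leading coefficient.
Truncate the expansions at relative order $\sigma^{-2N'}\le\ell^{-N'}$, and form
$\hat\Pi_\pm,\hat\be$ from the truncated entries. They are semialgebraic
functions of those entries, so they are definable in the real exponential field.
That structure is o-minimal \cite{Wil}. Hence their components are eventually
monotone in $\sigma$, and they are bounded.
\end{proof}

\subsection{The core}
Let $M_0$ and $L_0$ be obtained by replacing the metric by $|dz|^2$ and
$\lambda$ by its leading Taylor polynomial. In terms of $R$ they are independent
of $r$. For $\log R\le J+3$, the difference $M-M_0=O(R^{k+1}s)$ is negligible.
Let $A_j=\{j\le\log R\le j+1\}$ and $A_j^*=A_{j-1}\cup A_j\cup A_{j+1}$.

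The zeros of $M_0$ are straight rays, one for each top cluster, and all of them
are leaves. On $A_j^*$ the preceding arguments apply to $L_0$ with $\ell$
replaced by $j$ and $w=(\log R)^2w_0$, since $w_0\lesssim e^{-j}$ and
$|M_0|\lesssim e^{(k+1)j}$ there. They give an amplitude $v_i$ for each odd top
cluster. For $j\ge j_0$ and every $N'$,
\begin{equation}\label{E:core}
 \Big\|U-\sum v_i\psi_i\Big\|_{A_j}+\norm{\dot v}_{L^2(j,j+1)}
 \lesssim j^{-N'}\norm U_{A_j^*}+\norm{L_0U}_{A_j^*}.
\end{equation}
Now combine \eqref{E:mass} with \eqref{E:tang} on the strips and with
Lemma~\ref{L:far} on the far sets, both in the $A_j$ for $j\le J$ and outside the
core. Since $M$ is bounded for $\log R\le j_0$, we obtain
\begin{equation}\label{E:virial0}
 |\pair{r\gamma\lambda u,u}|\le K\cN\norm U.
\end{equation}

Call a space of amplitudes \emph{isotropic} if the flux $\sum G_i|v_i|^2$
vanishes on it.

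\begin{lem}\label{L:core}
Consider the solutions of $L_0U=0$ which come from smooth spinors on the whole
plane and have $\norm U_{A_j}$ bounded. Their amplitudes have a limit $v^\infty$
as $R\to\infty$. The map $U\mapsto v^\infty$ is injective, and its image $\cL_0$
is isotropic and invariant under conjugation.
\end{lem}
\begin{proof}
The limit exists by \eqref{E:core}. Green's formula on a disc gives
$\pair{GU,U}_\tau=0$, whence isotropy. Since $L_0$ is real, $\cL_0$ is invariant
under conjugation, and it suffices to prove injectivity for real $U$.

We use the primitive of the square of the spinor, a device familiar from the
Ising model \cite{Smi,Par}. The form $2ab\,d\tau+(a^2-b^2)\,d\theta$ is
conformally invariant, and the equation shows that it is closed. Its primitive
$H$ is smooth on the plane. In any conformal chart it satisfies
\[
 |\nabla H|=a^2+b^2,\qquad(\pa_\tau^2+\pa_\theta^2)H=-2M_0|\nabla H|.
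\]
This is a linear elliptic equation with locally bounded first order
coefficients, so $H$ obeys the maximum principle. If $v^\infty=0$, then
$\norm U_{A_j}\to0$. The oscillation of $H$ therefore tends to zero on a sequence
of circles exhausting the plane. Hence $H$ is constant and $U=0$.
\end{proof}

\subsection{The vertex condition}
Start from $\cL_0$ and descend the tree. At each cluster $\cC$ which is not a
leaf, let the amplitudes of the odd children range over
\begin{equation}\label{E:rule}
 v_\cC\,\be^\infty+\operatorname{Ran}\Pi_-^\infty.
\end{equation}
This defines a conjugation invariant space $\cL$ of amplitudes on the walls. The
matrix $\operatorname{diag}(G_i)$ anticommutes with $\bT$. So it exchanges the
ranges of $\Pi_\pm^\infty$, and it acts on $\be^\infty$ by the sign belonging to
$\cC$. Thus \eqref{E:rule} preserves the flux, and $\cL$ is isotropic. In other
words, $\cL$ is the graph of a real isometry from a subspace of the incoming
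amplitudes into the outgoing ones. There are equally many incoming and outgoing
walls, so this isometry extends to a real orthogonal matrix, which we take as
$S$.

Let $\rho=e^{-\sqrt\ell}$, and let $v(\rho)$ be the vector of amplitudes on the
walls at $s=\rho$.

\begin{lem}\label{L:vertex}
Fix $N$ and put $\Lambda=|v(\rho)|+\ell^{-N}\cN$. Uniformly in $u$, as
$r\to\infty$,
\[
 \norm U^2_{s\le\rho}\lesssim\ell\Lambda^2,\qquad
 |v_{\rm out}(\rho)-Sv_{\rm in}(\rho)|=o(1)\Lambda.
\]
\end{lem}
\begin{proof}
Take any sequence with $r\to\infty$ and $\Lambda=1$. Then $\eps\cN$ is
negligible, and so is $\norm{\Omega^{3/2}Bu}$ on $s\le2\rho$. The errors and the
last right side in \eqref{E:ode} are therefore negligible there. This is true in
$L^1(d\tau)$ as well as $L^2(d\tau)$, since the ranges have length $O(\ell)$. In
particular, each $v_\cC$ varies by $o(1)$ over the part of its single regime in
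$s\le\rho$.

\emph{Matching.} At the end of the range of a parent, the $\mu_i$ are
negligible, so its amplitudes vary by $o(1)$ over a unit interval. On this
interval, its function $\psi_i$ and the function $\psi$ of the corresponding
child are both $o(1)$-close in $L^2$ to the normalization of
\[
 \exp\big(-|m_0|\,|\theta/w_0|^{d+1}/(d+1)\big),
\]
written with the data of the child. This follows from \eqref{E:M}, \eqref{E:F0}
and Laplace's method: the two centers differ by $o(w_0)$ and the two frames by
$o(1)$. Pairing $U$ with this function shows that the two amplitudes differ by
$o(1)$ times one plus the size of the amplitudes involved. The same argument on
$A_J$ matches the core with the top clusters.

\emph{The split regime.} Choose $\tau_0$ in the overlap of the two regimes at
which the errors in \eqref{E:ode} are $o(1)$. Then
$v(\tau_0)=v_\cC\be+o(1)$. Let $\tau_1$ be the end of the range, and let
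$v^*=\sup_{[\tau_0,\tau_1]}|v|$. Take $N'$ in Lemma~\ref{L:sign} so large that
$\ell^{-N'}K\cN^2\to0$. By \eqref{E:ode} and the bound on $\bT\tilde v$,
\begin{align*}
 \pa_\tau\pair{\hat\Pi_\pm v,v}
 &=-2\pair{\Pi_\pm\bT\tilde v,\tilde v}+\pair{(\pa_\tau\hat\Pi_\pm)v,v}
 +o_{L^1}(1),\\
 \pa_\tau\pair{v,\hat\be}&=\pair{v,\pa_\tau\hat\be}+o_{L^1}(1).
\end{align*}
We have $\pm\Pi_\pm\bT\ge0$, and the variations of $\hat\Pi_\pm$ and $\hat\be$ on
$\sigma\ge\sqrt\ell$ tend to zero. Integrate forward from $\tau_0$ for $\Pi_+$
and $\be$, and backward from $\tau_1$ for $\Pi_-$. Throughout $[\tau_0,\tau_1]$
this gives
\[
 |\Pi_+^\infty v|+|\pair{v,\be^\infty}-v_\cC|=o(1+v^*),\qquad
 |\Pi_-^\infty v|\le|v(\tau_1)|+o(1+v^*).
\]
So if $v(\tau_1)$ is bounded, then $v^*$ and $v_\cC$ are bounded, and $v(\tau_1)$
is within $o(1)$ of \eqref{E:rule}. Since $|v(\rho)|\le1$, induction from the
leaves bounds all amplitudes between the core and $s=\rho$. This includes the
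amplitudes $v(J)$ of the core at $\log R=J$.

\emph{The core.} Let
\[
 \Xi=\norm U_{\log R\le j_0}+\max_{j_0\le j\le J}\norm U_{A_j}.
\]
For $j\le J$, the right side of \eqref{E:core} is $O(j^{-2}\Xi)$ plus terms whose
sum is $o(1)$. For $j=J$ this uses $\norm U\le\ell^N$ and a large $N'$. By
interior ellipticity in the plane, a subsequence of $U/(1+\Xi)$ converges in
$L^2$ on every set $R\le R_1$ to a solution $U_\infty$ as in Lemma~\ref{L:core}.
Near the origin this uses the compactness of
$H^1_{\rm loc}\subset L^2_{\rm loc}(R^{-1}\,d\mathrm{area})$. Summing
\eqref{E:core} shows that $v(J)/(1+\Xi)$ tends to the vector $v^\infty$ of
$U_\infty$.

Suppose that $\Xi\to\infty$. Then $v^\infty=0$, so $U_\infty=0$. For any fixed
$j_1$, \eqref{E:core} now gives $\limsup\Xi/(1+\Xi)\lesssim1/j_1$, which is
absurd. Hence $\Xi$ is bounded, and every limit of $v(J)$ lies in $\cL_0$.

It follows that every limit of $v(\rho)$ lies in $\cL$, which is the second
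claim. The first follows from the boundedness of $\Xi$ and of the amplitudes,
together with \eqref{E:ode} and Lemma~\ref{L:far}.
\end{proof}

\begin{cor}\label{C:virial}
We have $\cN\le2\norm{Bu}+K\norm u$ and
$|\pair{r\gamma\lambda u,u}|\le\frac12\norm{Bu}^2+K\norm u^2$.
\end{cor}
\begin{proof}
On each wall, integrate $\pa_\tau|v|^2$ inward from the edge of the disc, using
\eqref{E:ode}. This gives
$\sup_{s\ge\rho}|v|^2\lesssim\norm{Bu}\norm u+\eps\cN^2$. With
Lemmas~\ref{L:far} and~\ref{L:vertex}, we get
$\norm U^2\lesssim\ell\norm{Bu}\norm u+\ell^{1-2N}\cN^2$. Hence for every
$N\ge1$,
\[
 \norm U^2\lesssim\ell^{1-2N}\norm{Bu}^2+\ell^{1+2N}\norm u^2.
\]
This proves the first claim. For the second, insert it in \eqref{E:virial0},
where $K$ does not depend on $N$, and take $N$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{P:vertex}}
Let $u$ and $f=(\pa_t+B)u$ be as in Proposition~\ref{P:compact}, with the index
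$j$ omitted. We may take $\ell$ independent of $t$. By \eqref{E:square} and
Corollary~\ref{C:virial},
\[
 \norm{\pa_tu}+\norm{\cN}_{L^2(dt)}\le K.
\]
Choose $\rho_1=\ell^{-N_1}$ with $N_1$ so large that $\rho_1^{1/2}K\to0$. Then
$\norm u_{s\le\rho_1}\to0$, and \eqref{E:ode} gives $v(\rho_1)-v(\rho)\to0$ in
$L^2(dt)$. Let $\varsigma\ge0$ be arclength along each wall, measured from
$s=\rho_1$. Lemma~\ref{L:vertex}, with $N$ large, yields
\begin{equation}\label{E:bc}
 \norm{v_{\rm out}-Sv_{\rm in}}_{\varsigma=0}
 =o(1)\big(1+\norm v_{\varsigma=0}\big).
\end{equation}

On $s\ge\rho_1$, the section $u$ differs negligibly from
$\Omega^{-1/2}\sum v_i\psi_i$. Substitute $Bu=f-\pa_tu$ in \eqref{E:ode}. The
last paragraph of the proof of Lemma~\ref{L:strip} applies equally to $\pa_t$,
since $|\pa_tM|\le|M|$ and $|\pa_tw|\lesssim w$. Also $\Omega$ is constant across
the strip up to a factor $1+\eps$, and $\Omega^{-1}\le K$. We obtain
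\begin{equation}\label{E:CR}
 (\pa_t-iG_i\pa_\varsigma)v_i=g_i,\qquad
 g_i=\pair{\Omega^{1/2}f,\chi\psi_i}_\tau+o(1),
\end{equation}
with $v$ and $g$ bounded in $L^2(dt\,d\varsigma)$.

Take the Fourier transform in $t$, with dual variable $\omega$. Then
$\pa_\varsigma\hat v_i=G_i\omega\hat v_i+iG_i\hat g_i$, and so
\begin{equation}\label{E:energy}
 \Big|\,|\hat v_i(\omega,0)|^2+2G_i\omega\int|\hat v_i|^2\,d\varsigma\,\Big|
 \le2\int|\hat v_i||\hat g_i|\,d\varsigma.
\end{equation}
This bounds, at $\varsigma=0$, the positive frequencies of $v_{\rm out}$ and the
negative frequencies of $v_{\rm in}$. Since $S$ is constant and invertible,
\eqref{E:bc} bounds the remaining frequencies by
$O(1)+o(1)\norm v_{\varsigma=0}$. Hence $\norm v_{\varsigma=0}$ is bounded.

Now \eqref{E:energy} shows that $|\omega|^{1/2}\hat v$ is bounded in $L^2$. On
bounded sets of frequencies, \eqref{E:CR} bounds $\pa_\varsigma\hat v$. The
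supports of the $v$ lie in a fixed compact set, so a subsequence converges in
$L^2$. On compact subsets of the open walls, $\Omega^{-1/2}\psi_i$ is
$o(1)$-close to $\psi_{e,r}$ times a real unit section of $W_e$. Thus $u$
converges strongly to the limit of $v$, and $f$ converges weakly to the weak
limit of $g$.

Finally, $G_i\pa_\varsigma=\nabla_{\mathbf t}$. Pair \eqref{E:CR} with a section
satisfying the vertex condition, and integrate by parts. By \eqref{E:bc} the
boundary term tends to zero, which gives the limit equation.

Near a point where \eqref{E:edge} holds, apply \eqref{E:chart} to the zero curve
in a Cartesian isothermal coordinate. There is a single leaf, and
$\norm U\asymp\norm u$. So Corollary~\ref{C:virial} follows directly from
\eqref{E:virial0}, and the argument above applies with no boundary.\qed

\begin{rmk}
Take $\lambda=z_2(z_2+c_1z_1^2)(z_2-c_2z_1^2)$, where $z=z_1+iz_2$ and
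$c_1,c_2>0$. Each of the two top clusters has three odd children. If $c_1<c_2$,
then $\mu_2/\mu_1\to0$ on the side $z_1>0$, and \eqref{E:rule} joins the two
closer branches to one another and lets the third pass into the core. If
$c_1=c_2$, the middle branch couples with equal weights to the outer two. So
$S_{p,\lambda}$ does not depend continuously on $\lambda$.
\end{rmk}

\end{document}
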